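\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\def\uu{{\mathcal U}}
\def\umin{{\uu_{\text{\rm min}}}}
\def\dd{{\mathcal D}}
\def\ff{{\mathcal F}}
\def\zz{{\mathbb Z}}

\title{\bf On the minimum number of unknot diagrams of a shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crossing exchanges on a knot diagram with $n$ crossings produce $2^n$ diagrams. Medina, Ram\'{\i}rez-Alfons\'{\i}n, and Salazar proved that at least $2^{\sqrt[3]{n}}$ of them are unknot, and asked whether the best possible bound is exponential or subexponential. We raise their bound to $2^{\sqrt n}$. We also answer their question: for every $n$ there is a diagram with $n$ crossings from which only $2^{O(n^{10/11})}$ unknot diagrams can be obtained.
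\end{abstract}

\section{Introduction}\label{sec:intro}

All knots and links in this paper are tame and lie in $S^3$, and all diagrams are regular. A diagram is {\em unknot} if it represents the trivial knot.

\subsection{Our main results}

Every knot diagram can be made unknot by exchanging some of its crossings. In how many ways can this be done? Medina, Ram\'{\i}rez-Alfons\'{\i}n, and Salazar~\cite{mrs} showed that for a diagram with $n$ crossings there are always at least $2^{\sqrt[3]{n}}$ ways. Our first result improves the exponent.

\begin{theorem}\label{thm:dia}
From any knot diagram with $n$ crossings, at least $2^{\sqrt n}$ distinct unknot diagrams can be obtained by crossing exchanges.
\end{theorem}

The count depends only on the {\em shadow} of the diagram, the $4$-regular plane graph left when the over/under information is forgotten. A {\em diagram of} a shadow $S$ is given by a {\em prescription} at each vertex, which says which strand is on top. Let $\uu(S)$ be the set of unknot diagrams of $S$. We prove Theorem~\ref{thm:dia} in the following form.

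\begin{theorem}[Equivalent to Theorem~\ref{thm:dia}]\label{thm:lower}
Every shadow $S$ with $n$ vertices satisfies $|\uu(S)|\ge 2^{\sqrt n}$.
\end{theorem}

Let $\umin(n)$ be the minimum of $|\uu(S)|$ over all shadows with $n$ vertices. The upper bounds on $\umin(n)$ given in~\cite{mrs} are exponential, with base about $1.73$, and Question~15 of that paper asks whether $\umin(n)$ is exponential or subexponential. Our second result settles this.

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, for every $n\ge1$, some shadow $S$ with $n$ vertices satisfies $|\uu(S)|\le 2^{Cn^{10/11}}$.
\end{theorem}

Together these theorems give
\[
n^{1/2}\ \le\ \log_2\umin(n)\ \le\ C\,n^{10/11}.
\]
We do not determine the correct exponent. In Section~\ref{sec:concluding} we explain why we expect it to be $1/2$.

\subsection{Outline of the proofs and structure of this paper}

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:basic} collects the facts on shadows that we need.

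The proof of Theorem~\ref{thm:lower} takes up Sections~\ref{sec:two} and~\ref{sec:prooflower}. As in~\cite{mrs}, we take a shadow apart one cycle at a time, and we use that two cycles with many common vertices yield many unknot diagrams. In~\cite{mrs} this is done for a single pair of cycles. We do it for many pairs at once, finding the pairs by averaging over removal orders.

For Theorem~\ref{thm:upper} we must control every unknot diagram of some shadow, however complicated its spanning disk. The shadow, described in Section~\ref{sec:family}, is a long row of copies of one tile. The argument has three steps. In Section~\ref{sec:unlinks} we show that, over most stretches of the row, most strands close up to form an unlink. Since a sublink of an unlink is an unlink, we may then study three strands at a time. In Section~\ref{sec:tubes} we show that three such strands behave like a braid in all but a bounded number of tiles. In Section~\ref{sec:equations} we turn this into bilinear equations on the prescriptions, and show that these have few solutions. The three steps are combined in Section~\ref{sec:proofupper}.

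\section{Related work}\label{sec:related}

To our knowledge, the bounds in~\cite{mrs} are the best previous bounds on $\umin(n)$ in both directions. Ducharme and Peters~\cite{dp} give a linear lower bound and exact counts for some families of shadows. Exact counts for billiard table shadows of two-bridge knots are obtained by Cohen, Even-Zohar, and Krishnan~\cite{cek}. When the shadow is also chosen at random, unknots are common among small diagrams~\cite{ccm} and exponentially rare among large ones~\cite{chapman}. For the problem of which nontrivial knots lie above a given shadow, see~\cite{as} and its references.

Several of our ingredients have earlier sources. Cycle decompositions and the removal of digons between two cycles come from~\cite{mrs}. The freedom to prescribe the roots of the cycles arbitrarily also underlies the trivializing number~\cite{hanaki,henrich}. The Euler characteristic count in Section~\ref{sec:tubes} adapts the one used for spanning disks of closed braids by Bennequin~\cite{bennequin} and by Birman and Menasco~\cite{bm}. Here the link is not assumed to be braided, and the count gives an obstruction to embedding a tangle in an unlink. Other obstructions of this kind, for tangles with two strands, are in~\cite{krebes,ns}. The quantity computed in Section~\ref{sec:equations} is a form of Milnor's triple linking number~\cite{milnor}, and the counting tool used there is Natarajan's lemma~\cite{natarajan,hl}.

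\section{Basic facts on shadows}\label{sec:basic}

We regard shadows as drawn on the sphere. A simple closed curve with no vertices is the {\em trivial} shadow, and it has exactly one diagram.

We use two standard operations, the {\em macro moves} of~\cite{mrs}. A strand with no self-crossings that is on top at each of its crossings may be replaced by any other such strand with the same endpoints. A strand that starts and ends at a crossing $x$, has no other self-crossing, and is on top at each crossing other than $x$, may be collapsed to $x$. Neither operation changes the knot, and the same holds with ``on top'' replaced by ``underneath''.

Let $S$ be a shadow with $n\ge1$ vertices. Follow its underlying curve until some vertex is visited for the second time. The part between the two visits is a simple closed curve, and we call that vertex its {\em root}. Delete this part, suppress the vertices of degree two, and repeat until the trivial shadow remains. Including this last curve, we have partitioned the edges of $S$ into $q+1$ cycles, where $q\ge 1$ is the number of roots. This is a {\em cycle decomposition} of $S$.

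Each vertex lies on exactly two of the cycles. These two cycles touch at the vertex if it is a root, and cross there otherwise. Write $m(B,R)$ for the number of times the cycles $B$ and $R$ cross. This number is even, and
\begin{equation}\label{eq:total}
\sum_{\{B,R\}} m(B,R)=n-q .
\end{equation}

\bigskip
\noindent{\bf Definition. (Tree of a cycle decomposition).}
The graph $T$ has the $q+1$ cycles as its nodes. For each root it has one edge, which joins the two cycles that touch there.
\bigskip

Each deleted cycle is joined by its root to a later cycle, so $T$ is a tree. For a subtree $T'$, let $S[T']$ be the union of the cycles in $T'$, with the vertices of degree two suppressed. If two distinct closed curves touch at a point and we make them cross there instead, they merge into one closed curve. Hence $S[T']$ is again the shadow of a knot. A leaf of $T'$ contains just one root of $S[T']$, and it goes straight ahead at all its other vertices. By convention, $S[\emptyset]$ is the trivial shadow.

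\section{Obtaining unknot diagrams by removing two cycles at a time}\label{sec:two}

Suppose that two simple closed curves on the sphere meet only at crossings. A {\em digon} is a face of their union that is bounded by one edge of each curve. The next statement is~\cite[Proposition~9]{mrs}, and we include its short proof.

\begin{proposition}\label{pro:digon}
Let $B$ and $R$ be simple closed curves that cross $m\ge2$ times and have no other common points. Mark a non-crossing point on each of them. Then some digon has neither marked point on its boundary.
\end{proposition}

\begin{proof}
If $m=2$, there are four digons, one for each choice of an edge of $B$ and an edge of $R$. We choose the two unmarked edges.

Let $m\ge4$. Each side of $B$ is a disk in which $R$ draws disjoint chords, so it contains at least two digons. No edge bounds two digons, as that would force $m=2$. So the marked points exclude at most two of the four or more digons.
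\end{proof}

The following is a version of~\cite[Lemma~11]{mrs} that can be iterated.

\begin{lemma}\label{lem:two}
Let $T'$ be a subtree of $T$, and let $X$ be a set of one or two leaves of $T'$. Let $\rho$ be the number of edges of $T'$ incident with $X$. Put $m=m(B,R)$ if $X=\{B,R\}$, and $m=0$ if $|X|=1$. Then
\[
|\uu(S[T'])|\ \ge\ 2^{\rho+m/2}\,|\uu(S[T'-X])| .
\]
If some cycle in $X$ crosses some cycle in $T'-X$, the right-hand side may be doubled.
\end{lemma}

\begin{proof}
Take an unknot diagram $D'$ of $S[T'-X]$. Let the cycles in $X$ pass over the cycles in $T'-X$ wherever they cross them, and prescribe the $\rho$ roots arbitrarily. We show by induction on $m$ that at least $2^{m/2}$ ways of prescribing the $m$ remaining vertices give an unknot diagram.

If $m=0$, we collapse the cycles in $X$ to their roots and obtain $D'$. (If $X$ is all of $T'$, the diagram has just one crossing.)

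If $m>0$, mark the root on each of $B$ and $R$. Should this be a common root, pull the two curves slightly apart there. Proposition~\ref{pro:digon} gives a digon that avoids the marks. Put $B$ on top at both of its corners, or put $R$ on top at both. The upper side of the digon, slightly extended, is then on top at each of its crossings. Reroute it so that it runs just beyond the other side of the digon. Now $B$ and $R$ are still simple closed curves with the same roots, they still pass over the other cycles, and they cross $m-2$ times. The induction hypothesis applies to each of the two choices.

This proves the inequality. The same construction works with $X$ passing under $T'-X$. If some cycle in $X$ crosses one in $T'-X$, the two constructions give different diagrams.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:prooflower}

We may assume that $n\ge1$. Fix a cycle decomposition of $S$, with tree $T$. Draw $T$ in the plane and walk around it. This gives a sequence $(X_i)_{i\in\zz}$ of nodes with period $2q$, in which every node occurs and consecutive terms are adjacent. For $a\le b$, let $T[a,b]$ be the subtree with nodes $X_a,\ldots,X_b$.

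Fix an integer $s$. The intervals $[a,b]$ with $a+b=s$ are nested, so they describe a way of growing $T$ from a single node or a single edge. In the step from $T[a+1,b-1]$ to $T[a,b]$, the only nodes that can be new are $X_a$ and $X_b$, and a new node is a leaf of $T[a,b]$. Say that $s$ {\em couples} two distinct nodes if they appear in the same step, counting the initial edge as a step. Let $w_s$ be the sum of $m(B,R)$ over the pairs coupled by $s$. Applying Lemma~\ref{lem:two} to each step, we get
\begin{equation}\label{eq:schedule}
\log_2|\uu(S)|\ \ge\ q+w_s/2 .
\end{equation}
If $w_s<n-q$, then by~\eqref{eq:total} two cycles that appear in different steps cross each other, and so we may add $1$ to the right-hand side.

The growth process depends only on $s$ modulo $4q$. Given distinct nodes $B$ and $R$, choose $a<b$ such that $X_a=B$, $X_b=R$, and neither node occurs in between. Then $a+b$ couples them, with $B$ appearing at the left end of the interval and $R$ at the right end. Interchanging $B$ and $R$ gives a value of $s$ for which they appear at the opposite ends, and this value is therefore different modulo $4q$. So every pair is coupled by at least two of the $4q$ residues. By~\eqref{eq:total}, some $s$ has $w_s\ge (n-q)/(2q)$.

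If $w_s=n-q$, then~\eqref{eq:schedule} gives $\log_2|\uu(S)|\ge (n+q)/2\ge (n+1)/2\ge\sqrt n$. Otherwise
\[
\log_2|\uu(S)|\ \ge\ q+\frac{n-q}{4q}+1\ >\ q+\frac{n}{4q}\ \ge\ \sqrt n . \tag*{\qedsymbol}
\]

\section{A family of shadows with few unknot diagrams}\label{sec:family}

Let $J\ge5$ be an odd integer, and put
\[
r=J^2,\qquad p=J^3,\qquad h=r+p .
\]

\medskip
\noindent{\bf Definition. (Tile).}
A {\em tile} is a rectangle containing $h$ strands, each of which enters on the left and leaves on the right. There are two kinds of strands (see Figure~\ref{fig:tile}).
\begin{itemize}
\item The $r$ {\em base strands} run monotonically from left to right and perform $J-1$ successive half twists. In each half twist, every two base strands cross once.
\item The $p$ {\em probes} are disjoint parallel copies of a simple curve made of three horizontally monotone arcs. The {\em lower leg} runs to the right, south of everything else. The {\em wave} runs back to the left. The {\em upper leg} runs to the right again, north of everything else.
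\end{itemize}
The legs cross nothing. The wave crosses all the base strands $J$ times, in {\em passes} numbered $1,\ldots,J$ from right to left. Odd passes go north, even passes go south, and there is exactly one half twist between consecutive passes.
\bigskip

Because of the half twists, all passes meet the base strands in the same order. We label the base strands of the tile $1,\ldots,r$ in this order.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[rounded corners=3pt] (0,-0.5)--(2.2,-0.5)--(3.4,0.5)--(4.6,0.5)--(5.8,-0.5)--(8,-0.5);
\draw[rounded corners=3pt] (0,0.5)--(2.2,0.5)--(3.4,-0.5)--(4.6,-0.5)--(5.8,0.5)--(8,0.5);
\draw[rounded corners=3pt] (0,0)--(2.2,0)--(2.8,0.35)--(3.4,0)--(4.6,0)--(5.2,0.35)--(5.8,0)--(8,0);
\draw[line width=1.6pt,rounded corners=6pt,->]
 (0,-1.6)--(7.2,-1.6)--(6.2,1)--(4.3,1)--(3.7,-1)--(1.8,-1)--(0.8,1.6)--(8,1.6);
\node[left] at (0,-0.5) {$1$};
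\node[left] at (0,0) {$2$};
\node[left] at (0,0.5) {$3$};
\node[below] at (3.5,-1.6) {\small lower leg};
\node[above] at (4.5,1.6) {\small upper leg};
\node at (7.6,-0.95) {\small pass $1$};
\node at (4.45,-0.9) {\small pass $2$};
\node at (1.7,0.95) {\small pass $3$};
\end{tikzpicture}
\caption{The pattern of a tile, drawn with three base strands (thin), one probe (thick), and three passes.}
\label{fig:tile}
\end{figure}

Place $J^5$ tiles in a row. Reflect every second tile in the horizontal axis, so that probes continue as probes and base strands as base strands. Divide the row into $J^2$ {\em blocks} of $J^3$ consecutive tiles, and separate the blocks by short stretches of horizontal strands. Join the $h$ right ends of the row to the $h$ left ends by parallel arcs running outside the row. Finally, insert at most $h-1$ crossings between adjacent arcs so that a single closed curve results. This is the shadow $S_J$.

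A {\em column} is the set of $J$ vertices at which a given probe meets a given base strand in a given tile. There are $J^5pr=J^{10}$ columns, so $S_J$ has
\begin{equation}\label{eq:size}
n_J=J^{11}+J^5(J-1)\binom r2+O(h)=J^{11}+O(J^{10})
\end{equation}
vertices. Given a diagram of $S_J$, we record the prescriptions in a column by its {\em vector} $A\in\zz^J$, where
\[
A_t=\begin{cases}0&\text{if the probe is on top in pass $t$,}\\ (-1)^{t-1}&\text{if it is underneath.}\end{cases}
\]
A reflected tile is first turned over in space, by a half turn about the horizontal axis, so that it looks like an unreflected one.

\section{Obtaining unlinks from a spanning disk}\label{sec:unlinks}

Let $K$ be the knot given by an unknot diagram of $S_J$, lying close to the plane of projection. Orient $K$ so that it enters each tile on the left. The $h$ strands of the whole row are disjoint subarcs $K_1,\ldots,K_h$ of $K$. Enclose the blocks in disjoint balls $Z_1,\ldots,Z_{J^2}$, numbered from left to right, so that $K\cap Z_i$ consists of the $h$ arcs $K_\alpha\cap Z_i$.

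Let $D$ be an embedded disk with boundary $K$, transverse to the spheres $\partial Z_i$. Then $D\cap\partial Z_i$ consists of closed curves and $h$ arcs. Say that $K_\alpha$ is {\em closed in block $i$} if one of these arcs joins the two ends of $K_\alpha\cap Z_i$.

\begin{lemma}\label{lem:closed}
There are fewer than $4h$ pairs $(\alpha,i)$ such that $K_\alpha$ is not closed in block $i$. For each $i$, the arcs $K_\alpha\cap Z_i$ of the strands closed in block $i$, completed by their arcs in $D\cap \partial Z_i$, are the components of an unlink.
\end{lemma}

\begin{proof}
The arcs of $D\cap\partial Z_i$, over all $i$, are pairwise disjoint and properly embedded in $D$. If $K_\alpha$ is not closed in block $i$, one of the arcs on $\partial Z_i$ joins $K_\alpha$ to a different strand $K_\beta$.

For given $\alpha\ne\beta$, such an arc exists for at most one $i$. Indeed, suppose that there are such arcs for $i$ and for $i'>i$. Both strands visit block $i$ before block $i'$. So the four endpoints occur along $\partial D$ in the cyclic order $(\alpha,i),(\alpha,i'),(\beta,i),(\beta,i')$, and the two arcs would have to meet.

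Now consider the simple graph on $\{1,\ldots,h\}$ whose edges are the pairs $\{\alpha,\beta\}$ joined in this way. Shrinking each $K_\alpha$ to a point of $\partial D$ shows that this graph is outerplanar, so it has fewer than $2h$ edges. Each edge accounts for at most two pairs $(\alpha,i)$. This proves the first statement.

If $K_\alpha$ is closed in block $i$, its arc cuts off from $D$ a disk that meets $\partial D$ exactly in $K_\alpha\cap Z_i$. For different $\alpha$ these disks are disjoint. This proves the second statement.
\end{proof}

\section{Tubes in unlinks}\label{sec:tubes}

We have no control over the arcs that complete the strands in Lemma~\ref{lem:closed}. The next tool does not need any.

\bigskip
\noindent{\bf Definition. (Tube, straight cell).}
Let $L$ be an oriented link and let $\Delta$ be a disk. A {\em tube of width $k$} for $L$ is an embedded cylinder $\Delta\times[0,M]\subset S^3$ with the following properties:
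\begin{itemize}
\item $L$ misses the side $\partial\Delta\times[0,M]$ and is transverse to the disks $F_i=\Delta\times\{i\}$, for $i=0,\ldots,M$.
\item $L$ meets each {\em cell} $W_i=\Delta\times[i-1,i]$ in $k$ arcs, each directed from $F_{i-1}$ to $F_i$.
\end{itemize}
The cell $W_i$ is {\em straight} if the map $\pi_1(F_{i-1}\setminus L)\to\pi_1(W_i\setminus L)$ is onto.
\bigskip

For instance, a cell in which $L$ forms a braid is straight.

\begin{lemma}\label{lem:tube}
In a tube of width $3$ for an unlink, at most $123$ cells are not straight.
\end{lemma}

\begin{proof}
Put $c_0=0$, $c_1=3$, $c_2=27$, and $c_3=123$. We show by induction on $k\le 3$ that a tube of width $k$ for an unlink $L$ has at most $c_k$ cells that are not straight. This is trivial for $k=0$, so let $k\ge1$.

Since $L$ misses the side of the tube, we may pinch the side to a circle $\Lambda$. The disks $F_0,\ldots,F_M$ then have common boundary $\Lambda$ and disjoint interiors, and the groups in the definition are unchanged. Each $F_i$ has $k$ {\em punctures}, its points on $L$, and they all have the same sign.

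Let $\dd$ be a union of disjoint disks bounded by the components of $L$, transverse to $\Lambda$ and to the $F_i$. Choose $\dd$ so that $|\dd\cap\Lambda|$ is as small as possible and, subject to this, the sets $\dd\cap F_i$ contain as few closed curves as possible.

\medskip
\noindent{\sl (I) There are no closed curves in $\dd\cap F_i$.}
\medskip

Such a curve bounds a subdisk of $\dd$ disjoint from $L$, so its linking number with $L$ is zero. As all punctures have the same sign, the disk it bounds in $F_i$ contains none. Take such a curve that is innermost in $F_i$. Replace the subdisk it bounds in $\dd$ by a parallel copy of the disk it bounds in $F_i$. This lowers the number of closed curves and adds no points to $\dd\cap\Lambda$, a contradiction.

\medskip
\noindent{\sl (II) An arc of $\dd\cap F_i$ with both ends on $\Lambda$ has punctures on both sides.}
\medskip

Otherwise, an outermost such arc cuts off from $F_i$ a disk whose interior misses $\dd$ and $L$. Pushing $\dd$ across this disk lowers $|\dd\cap\Lambda|$ by two, a contradiction.

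\medskip
\noindent{\sl (III) Finding a vertex with few exceptional corners.}
\medskip

Orient $\dd$ by $L$, and orient the $F_i$ so that they induce the same orientation on $\Lambda$. This directs the arcs of $\dd\cap F_i$. With a suitable convention, every puncture is the start of its arc. Whether a point of $\dd\cap\Lambda$ is a start or an end depends only on the sign of that intersection point, and not on $i$.

Take a disk of $\dd$ whose boundary passes through the tube, and collapse its boundary to a point $\infty$. On the resulting sphere, the arcs form a graph. Its vertices are $\infty$ and some number $V$ of {\em finite} vertices, which lie on $\Lambda$. Every vertex is a source or a sink, so the graph is bipartite. There is an edge at $\infty$, and hence $V\ge1$.

Let $d(f)$ be the number of corners of a face $f$. This is a positive even number, and $\chi(f)\le 1$. By Euler's formula,
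\[
\sum_f\Bigl(\frac{d(f)}2-\chi(f)\Bigr)=V-1 .
\]
A {\em digon}, that is, a disk face with two corners, contributes $0$ to this sum. Every other face contributes at least $d(f)/4$. So fewer than $4V$ corners lie outside digons, and some finite vertex $v$ has at most three such corners.

\medskip
\noindent{\sl (IV) Cutting the tube.}
\medskip

The edges at $v$ are $e_0,\ldots,e_M$ in cyclic order, with $e_i\subset F_i$. The face at the corner between $e_{i-1}$ and $e_i$ lies in $W_i$. Set aside the at most three cells for which this face is not a digon. The other cells form at most four runs of consecutive cells. In each run, the digons at $v$ fit together into a disk $E$ that meets each $F_i$ of the run in $e_i$.

Suppose first that these edges end at a second finite vertex. Then $E$ misses $L$ and cuts the run into two balls. After pushing their sides slightly inward, these are tubes for $L$. By (II) their widths $k'$ and $k''$ are positive, and $k'+k''=k$.

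Suppose now that the edges end at $\infty$. Then the boundary of $E$ contains one of the strands of the run. We cut instead along the frontier of a thin regular neighbourhood of $E$ in the run. One part is a tube of width $k-1$. The other is a tube of width $1$ whose strand is unknotted in each cell, so that all its cells are straight.

In both cases, each cell $W_i$ of the run is cut in two by a disk that misses $L$ and meets $F_{i-1}$ in an arc. By van Kampen's theorem, $W_i$ is straight if both of its parts are. So the run has at most $c_{k'}+c_{k''}$ cells that are not straight in the first case, and at most $c_{k-1}$ in the second. For $k=1,2,3$ the total is therefore at most
\[
3+4\cdot0=3,\qquad 3+4(3+3)=27,\qquad 3+4(3+27)=123,
\]
respectively.
\end{proof}

\section{Equations from straight cells}\label{sec:equations}

Fix a diagram of a tile, and place the tile in a box. Choose a probe and two base strands $j<k$, and delete all the other strands. We say that this {\em triple is straight in the tile} if the box is a straight cell for these three strands. For $A,B\in\zz^J$, put
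\[
\Phi(A,B)=\sum_{t<t'}B_tA_{t'} .
\]

\begin{lemma}\label{lem:equation}
There are vectors $\alpha,\beta\in\zz^J$, depending only on the prescriptions at the crossings of $j$ with $k$ in the tile, for which the following holds. Suppose that the triple is straight, and let $A$ and $B$ be the vectors of the columns that the probe forms with $j$ and $k$, respectively. Then $\sum_tA_t$ and $\sum_tB_t$ belong to $\{0,1\}$. If these two sums are equal, then
\begin{equation}\label{eq:bilinear}
\Phi(A,B)+\langle\alpha,A\rangle+\langle\beta,B\rangle=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the fundamental group of the complement of the three strands in the box, with base point above the plane. By the {\em meridian} of a strand at a point we mean the loop that passes under it there from south to north.

The wave and the two base strands form a braid. The legs have no crossings, so $G$ has the Wirtinger presentation of this braid. Thus $G$ is free on $x,y,u$, the meridians of $j$, $k$, and the wave at the left end of the braid. Let $x',y',v$ be their meridians at the right end. The loop that passes under all three strands of the braid can be read at either end, which gives
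\begin{equation}\label{eq:boundary}
xyu=vx'y' .
\end{equation}
Here $x'$ is conjugate to $x$, and $y'$ to $y$. Also $v=\lambda u\lambda^{-1}$, where $\lambda$ is the word read off the undercrossings of the wave as it is traversed from right to left.

Deleting the probe induces the retraction of $G$ onto $H=\langle x,y\rangle$ that kills $u$. Every pass meets $j$ before $k$, so this retraction sends $\lambda$ to
\begin{equation}\label{eq:word}
w=\prod_{t=1}^J x_t^{A_t}y_t^{B_t}.
\end{equation}
Here $x_t,y_t\in H$ are the meridians of $j$ and $k$ at pass $t$ in the diagram without the probe. They are conjugate to $x$ and $y$, respectively, and they depend only on the crossings of $j$ with $k$.

\medskip
\noindent{\sl (I) We have $v=wuw^{-1}$.}
\medskip

The lower leg has meridian $v^{-1}$, so straightness says that $x,y,v$ generate $G$. Write $\lambda=g\mu u^e$, where $g\in H$, and $\mu$ is either empty or a reduced word that begins with $u^{\pm1}$ and ends with $x^{\pm1}$ or $y^{\pm1}$. Then $H$ and $\mu u\mu^{-1}$ generate $G$.

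Suppose that $\mu$ is not empty. The words $\mu u^i\mu^{-1}$ with $i\ne0$ are reduced, and they begin and end with $u^{\pm1}$. So nothing cancels in an alternating product of such words and nontrivial elements of $H$, and no such product equals $u$. This is a contradiction. Hence $\lambda=gu^e$, and the retraction shows that $g=w$.

\medskip
\noindent{\sl (II) Both sums lie in $\{0,1\}$, and if they are equal then $w=1$ or $w=xy$.}
\medskip

By (I) and~\eqref{eq:boundary},
\[
x'y'=w\cdot u^{-1}(w^{-1}xy)\,u .
\]
The normal closure $N$ of $H$ in $G$ is the free product of the groups $u^{-i}Hu^i$, for $i\in\zz$. Let $\rho_i\colon N\to H$ send $u^{-i}gu^i$ to $g$ for all $g\in H$, and kill the other factors. Then
\[
\rho_0(x'y')=w,\qquad \rho_1(x'y')=w^{-1}xy .
\]
There are integers $a,b$ such that $x'$ is conjugate in $N$ to $u^{-a}xu^a$, and $y'$ is conjugate in $N$ to $u^{-b}yu^b$. So $\rho_i(x')$ is conjugate to $x$ if $i=a$ and is trivial otherwise, and similarly for $y'$ and $b$.

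The exponent sums of $x$ in $w$ and in $w^{-1}xy$ add up to $1$. Hence $a\in\{0,1\}$ and $\sum_tA_t=1-a$. In the same way, $b\in\{0,1\}$ and $\sum_tB_t=1-b$. If $a=b=1$, then $w=\rho_0(x'y')=1$. If $a=b=0$, then $w^{-1}xy=\rho_1(x'y')=1$.

\medskip
\noindent{\sl (III) The equation.}
\medskip

Pass to the Heisenberg group, the quotient of $H$ in which $z=y^{-1}x^{-1}yx$ is central. Each of its elements has a unique expression $x^iy^{i'}z^{i''}$, and $y^{i'}x^i=x^iy^{i'}z^{ii'}$. Define $\alpha$ and $\beta$ by $x_t=xz^{\alpha_t}$ and $y_t=yz^{\beta_t}$. By~\eqref{eq:word}, the exponent of $z$ in $w$ is the left-hand side of~\eqref{eq:bilinear}. This exponent is zero if $w=1$ or $w=xy$.
\end{proof}

To count solutions we use Natarajan's lemma~\cite{natarajan,hl}, which we prove for completeness. Let $Y$ be a finite set and let $\ff\subseteq Y^m$. Say that $\ff$ {\em shatters} a set $I$ of coordinates if there are two-element sets $Y_j\subseteq Y$, for $j\in I$, such that every element of $\prod_{j\in I}Y_j$ is the restriction of a member of $\ff$.

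\begin{proposition}\label{pro:natarajan}
If $\ff$ shatters no set of more than $d$ coordinates, then $|\ff|\le(1+mQ)^d$, where $Q=\binom{|Y|}2$.
\end{proposition}

\begin{proof}
We use induction on $m$. The statement is clear if $m=0$ or $d=0$. Let $\ff'$ be the projection of $\ff$ to the first $m-1$ coordinates. For each two-element set $P\subseteq Y$, let $\ff_P$ consist of the members of $\ff'$ that both elements of $P$ extend to members of $\ff$. Then $\ff_P$ shatters no set of $d$ coordinates. Since $e\le1+\binom e2$ for every integer $e\ge 1$,
\[
|\ff|\le|\ff'|+\sum_P|\ff_P|\le\bigl(1+(m-1)Q\bigr)^d+Q\bigl(1+(m-1)Q\bigr)^{d-1}\le(1+mQ)^d .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Let $Y\subset\zz^J$ be a set of at most $2^J$ vectors, all with the same coordinate sum. Let $m\le2^J$, and fix $\alpha^{jk},\beta^{jk}\in\zz^J$ for $1\le j<k\le m$. Then at most $2^{3J^2}$ sequences $(A^1,\ldots,A^m)\in Y^m$ satisfy
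\[
\Phi(A^j,A^k)+\langle\alpha^{jk},A^j\rangle+\langle\beta^{jk},A^k\rangle=0\qquad\text{for all }j<k .
\]
\end{lemma}

\begin{proof}
Suppose that the solutions shatter $I$. For $j\in I$, let $\delta^j$ be the difference of the two elements of $Y_j$. If $j<k$ are in $I$, the equation for $j$ and $k$ holds at all four points of $Y_j\times Y_k$. The alternating sum of these four equations gives $\Phi(\delta^j,\delta^k)=0$. On the other hand, $\delta^j$ is nonzero and has coordinate sum zero, so
\[
2\Phi(\delta^j,\delta^j)=\Bigl(\sum_t\delta^j_t\Bigr)^2-\sum_t(\delta^j_t)^2<0 .
\]
Thus the matrix $\bigl(\Phi(\delta^j,\delta^k)\bigr)_{j,k\in I}$ is triangular with nonzero diagonal. The vectors $\delta^j$ are therefore linearly independent, and $|I|\le J$. Since $1+m\binom{|Y|}2\le8^J$, the lemma follows from Proposition~\ref{pro:natarajan}.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:proofupper}

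We first show that $|\uu(S_J)|\le2^{O(J^{10})}$. Given an unknot diagram of $S_J$, choose a spanning disk as in Section~\ref{sec:unlinks}. We {\em discard} some columns, in three rounds.

\begin{enumerate}
\item[(i)] Whenever a strand is not closed in a block, discard all the columns of that block that involve this strand. By Lemma~\ref{lem:closed} there are fewer than $4h\le8J^3$ such cases. Each involves at most $J^3p=J^6$ columns, so we discard at most $8J^9$ columns.

\item[(ii)] Consider a block, and a triple consisting of a probe and two base strands, all three closed in that block. By Lemma~\ref{lem:closed}, they complete to an unlink with three components. The boxes of the tiles of the block lie in the interior of the ball $Z_i$ around it, so they form a tube of width $3$ for this unlink. By Lemma~\ref{lem:tube}, the triple fails to be straight in at most $123$ of these tiles. In each such tile, discard one of the two columns of the triple. Over all blocks and triples, we discard at most $123\,J^2p\binom r2\le62J^9$ columns.

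\item[(iii)] If only one column remains for some tile and some probe, discard it as well. This removes at most $J^5p=J^8$ columns.
\end{enumerate}

At most $71J^9$ columns are discarded in all. Any two remaining columns with the same tile and the same probe come from a straight triple. By (iii) and Lemma~\ref{lem:equation}, the vector of each remaining column has coordinate sum $0$ or $1$. Mark each remaining column with this sum, and mark each discarded column with $*$.

The diagram is determined by the following data, which we choose in turn.
\begin{itemize}
\item The prescriptions at the vertices outside the columns. By~\eqref{eq:size}, there are $2^{O(J^{10})}$ choices. These fix all the vectors $\alpha$ and $\beta$ of Lemma~\ref{lem:equation}.
\item The marks. There are at most $3^{J^{10}}$ choices.
\item The vectors of the columns marked $*$. There are at most $2^{71J^{10}}$ choices.
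\item For each tile, each probe, and each $\sigma\in\{0,1\}$, the vectors of the columns marked $\sigma$. There are at most $r=J^2\le2^J$ such columns. Their vectors have sum $\sigma$, and every two of them satisfy~\eqref{eq:bilinear}. So Lemma~\ref{lem:count} leaves at most $2^{3J^2}$ choices. There are $2J^5p=2J^8$ such groups of columns, giving at most $2^{6J^{10}}$ choices in total.
\end{itemize}
Hence $|\uu(S_J)|\le2^{O(J^{10})}$.

By enlarging $C$, we may assume that $n\ge n_5$. Let $J$ be the largest odd integer with $n_J\le n$. By~\eqref{eq:size}, we have $n-n_J<n_{J+2}-n_J=O(J^{10})$. Add $n-n_J$ small kinks to $S_J$. Each kink doubles the number of unknot diagrams, so the resulting shadow has $n$ vertices and at most $2^{O(J^{10})}$ unknot diagrams. Since $J^{11}\le n$, the theorem follows. \hfill\qedsymbol

\section{Concluding remarks and open questions}\label{sec:concluding}

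Theorems~\ref{thm:lower} and~\ref{thm:upper} leave a gap between the exponents $1/2$ and $10/11$. We expect the lower one to be correct. One reason is that shadows of links can have about this few trivial diagrams.

\begin{observation}\label{obs:circles}
The link shadow formed by $m$ great circles in general position has $n=m(m-1)$ vertices and exactly $m!=2^{O(\sqrt n\log n)}$ diagrams of the unlink.
\end{observation}

\begin{proof}
In a diagram of the unlink, every two circles have linking number zero, so one of them is on top at both of their crossings. This defines a tournament on the circles. A directed triangle would give the Borromean rings as a sublink, so the tournament is transitive. Conversely, each of the $m!$ transitive tournaments gives an unlink.
\end{proof}

\begin{question}\label{que:half}
Is it true that $\log\umin(n)=n^{1/2+o(1)}$?
\end{question}

The closest knot analogue of Observation~\ref{obs:circles} is the shadow of the closed braid $(\sigma_1\cdots\sigma_{m-1})^{m+1}$, the standard diagram of the torus knot $T(m,m+1)$. Our method says nothing about this shadow. The proof of Theorem~\ref{thm:upper} draws its equations from strands that turn back, whereas a cell containing a braid is straight for every choice of prescriptions.

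\begin{question}
Does this shadow have only $2^{O(m\log m)}$ unknot diagrams?
\end{question}

A positive answer would also settle Question~\ref{que:half}, since one can pass from this shadow to any nearby number of vertices by adding $O(m)$ kinks.

\end{document}
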